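\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}

\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Defn}[1]{{\boldmath\it\bfseries #1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Density of data with Kottler ends]{Vacuum hyperboloidal data with exact Kottler ends is dense, up to the optimal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

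\begin{document}

\begin{abstract}
In every dimension $n\geq3$, and for every conformal infinity, we approximate asymptotically hyperbolic solutions of the vacuum constraint equations by vacuum solutions that are unchanged on large compact sets and exactly Kottler near infinity. Neither constant mean curvature nor polyhomogeneity is assumed. The convergence holds in the physical H\"older norms with any weight $\delta\leq n/2$ that the decay of the data allows, and the bound $n/2$ is optimal. For polyhomogeneous constant-mean-curvature data in dimension three we also determine, for each weight $\delta\in[0,3]$, exactly which data sets are limits of smoothly compactifiable shear-free ones.
\end{abstract}

\maketitle

\section*{Introduction}

A hyperboloidal slice running out to null infinity carries asymptotically hyperbolic initial data. Lars Andersson and Piotr Chru\'sciel \cite{AC93,AC96} found that the vacuum data produced by the conformal method generically contains logarithms at the conformal boundary, and generically violates the shear-free condition needed for a regular null infinity. Paul Allen and Iva Stavrov Allen \cite{AS} proved that the H\"older norms of the physical metric see neither defect. In dimension three, every polyhomogeneous constant-mean-curvature (CMC) vacuum data set is a limit, in these norms, of smoothly compactifiable shear-free vacuum data. Their approximations come from the conformal method, so they need not agree with the given data anywhere. A finer topology, in which the shear-free condition is closed, is studied in \cite{AILS}.

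For asymptotically flat data a much stronger density theorem is known. By work of Justin Corvino and Richard Schoen \cite{Corvino,CS}, and of Chru\'sciel and Erwann Delay \cite{CD03}, one can keep the data on a large compact set and make it exactly Kerr near infinity. The hyperbolic analogue has been obtained under restrictions. Chru\'sciel and Delay \cite{CD} attach Kottler ends to metrics of constant scalar curvature under a smallness condition, or a fast decay condition when $n\geq5$, or a genericity condition when $n\geq9$. Aren Martinian \cite{Martinian} has recently weakened the smallness required for gluing on distant annuli. In another direction, Mattias Dahl and Anna Sakovich \cite{DS} approximate data with spherical infinity, decay rate above $n/2$, and the dominant energy condition, by data that is conformally hyperbolic near infinity.

Here we show that vacuum data with exact Kottler ends is dense, with no smallness, genericity, or decay rate assumed. Such data is smoothly compactifiable and shear-free, so the theorem of \cite{AS} follows. We identify the closure of the smooth data in the topology of \cite{AS}, and we find how far that topology can be strengthened by a weight. For Kottler ends the largest weight is $n/2$. For smooth shear-free approximation of the data considered in \cite{AS}, we give a necessary and sufficient condition at each weight up to $3$.

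Unlike \cite{CD} and \cite{DS}, we do not control the mass. The masses of our Kottler ends may be large, and we do not claim that they converge. Indeed, the construction supplies the extra mass by small gravitational waves, and uses their quadratic effect to remove the obstructions to gluing. This idea comes from the obstruction-free gluing of Stefan Czimek and Igor Rodnianski \cite{CR}, and from its version with localized bumps due to Yuchen Mao, Sung-Jin Oh, and Zhongkai Tao \cite{MOT}. A hyperbolic version under smallness assumptions is suggested in \cite{Martinian}. We apply the idea separately on each cell of unit size, which avoids the degenerating estimates met in \cite{CD}.

\section{Discussion of the main results}

\subsection{Initial data and its asymptotics}
Throughout, $\bar M$ is a compact manifold of dimension $n\geq3$ with nonempty boundary $\partial M$ and interior $M$, and $\rho$ is a smooth defining function for $\partial M$. A \Defn{pair} $(g,K)$ consists of a Riemannian metric and a symmetric $2$-tensor, both smooth on $M$. It is a \Defn{vacuum data set} if
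\begin{equation}\label{Constraints}
R[g]-|K|_g^2+\tau^2=0,\qquad \Div_gK-d\tau=0,
\end{equation}
where $\tau=\tr_gK$. Let $\Sigma$ be the trace-free part of $K$. We call the pair \Defn{CMC} if $\tau=-n$, and \Defn{umbilic} if $K=-g$.

Fix a smooth metric $\bar h$ on $\bar M$ with $|d\rho|_{\bar h}=1$ on $\partial M$. Let $\bar\nabla$ and $\nabla$ be the connections of $\bar h$ and $h=\rho^{-2}\bar h$. For a tensor field $u$ on $M$ we write $u=O(\rho^\delta)$ if $\rho^{-\delta}|\nabla^lu|_h$ is bounded for every $l\geq0$, and $u=o(\rho^\delta)$ if each of these functions tends to zero at $\partial M$. We say that $u_j\to u$ \Defn{with weight $\delta$} if
\begin{equation*}
\sup_M\rho^{-\delta}|\nabla^l(u_j-u)|_h\to0\quad\text{for every }l\geq0.
\end{equation*}
Weight $0$ is the physical topology of \cite{AS}.

Let $\cA_j$ consist of the covariant tensor fields $u$, of any rank $r$, for which $\rho^{r-j}u$ is smooth on $\bar M$. Such fields are $O(\rho^j)$. A field that is $O(\rho^\nu)$ for all $\nu$ lies in every $\cA_j$. A pair is \Defn{smoothly conformally compact} if $K+g\in\cA_1$ and $\bar g=\rho^2g$ extends to a smooth metric on $\bar M$ with $|d\rho|_{\bar g}=1$ on $\partial M$. None of these notions depends on $\rho$ or $\bar h$.

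\subsection{The shear-free condition}
Suppose that $\bar g$ is $C^1$ and $\rho\Sigma$ is continuous on $\bar M$. As in \cite{AS}, the pair is \Defn{shear-free} if
\begin{equation}\label{SF}
\Hess_{\bar g}\rho-\tfrac1n(\Delta_{\bar g}\rho)\bar g=\rho\Sigma\quad\text{on }\partial M.
\end{equation}
Convergence with weight $1$ implies convergence of $\bar g$ in $C^1(\bar M)$ and of $\rho\Sigma$ in $C^0(\bar M)$. Hence \eqref{SF} passes to limits with weight $\delta\geq1$. It is unaffected by changes of the pair that are $o(\rho)$.

\subsection{Kottler ends}\label{Kottler}
Identify a collar of $\partial M$ with $\partial M\times[0,\rho_0)$. Let $\gamma$ be a smooth metric on $\partial M$ with locally constant scalar curvature $(n-1)(n-2)\kappa$. The generalized \Defn{Kottler metrics} are defined for small $\rho$ by
\begin{equation*}
b_m=\rho^{-2}\left(\frac{d\rho^2}{1+\kappa\rho^2-2m\rho^n}+\gamma\right).
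\end{equation*}
If we allow $m$ to depend on $\rho$, the warped product formula gives
\begin{equation}\label{Dust}
R[b_m]=-n(n-1)-2(n-1)\rho^{n+1}\partial_\rho m.
\end{equation}
So for constant $m$ the pair $(b_m,-b_m)$ solves \eqref{Constraints}. It is smoothly conformally compact and shear-free. When $\gamma$ is the unit round sphere, it is a slice of the Schwarzschild spacetime of mass $m$. Data equal to some $(b_m,-b_m)$ near $\partial M$ is said to have \Defn{Kottler ends}.

The condition on $\gamma$ does not restrict the conformal infinity. If $g$ is smoothly conformally compact, then the conformal class it induces on $\partial M$ contains such a $\gamma$, by uniformization or the solution of the Yamabe problem \cite{LP}. By \cite[\S5]{GL}, one can choose $\rho$ and the collar so that
\begin{equation}\label{Normal}
g=\rho^{-2}(d\rho^2+\gamma_\rho),\qquad\gamma_0=\gamma.
\end{equation}
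Then $g=b_0+O(\rho)$.

\subsection{Polyhomogeneous data}\label{Phg}
The theorem of \cite{AS} concerns CMC vacuum data with $n=3$ for which $\bar g\in C^2(\bar M)$ is a metric with $|d\rho|_{\bar g}=1$ on $\partial M$, $\rho\Sigma\in C^1(\bar M)$, and both fields have expansions in terms $\rho^s(\log\rho)^p$ with smooth coefficients. We call this \Defn{polyhomogeneous CMC data}. We use one fact about such expansions: a polyhomogeneous field of class $C^l$ on $\bar M$ has smooth Taylor coefficients through order $l$, and a remainder of order strictly greater than $l$.

In particular $(g,K)=(g_0,K_0)+o(\rho^2)$ for some smoothly conformally compact pair $(g_0,K_0)$. The one-form
\begin{equation*}
\rho^{-2}\left(\Div_{g_0}K_0-d\tr_{g_0}K_0\right)
\end{equation*}
is then smooth on $\bar M$. We call its pullback to $\partial M$ the \Defn{obstruction form} $\mathcal O$. In \S\ref{Three} we compute $\mathcal O$ and check that it does not depend on $(g_0,K_0)$. Obstructions of this kind go back to \cite{AC93,AC96}.

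\subsection{The approximation theorems}

\begin{theorem}\label{Main}
Let $0\leq\delta\leq n/2$, and let $(g,K)$ be a vacuum data set with $(g,K)=(b_0,-b_0)+o(\rho^\delta)$. Then there are vacuum data sets $(g_j,K_j)$ such that
\begin{enumerate}
\item $(g_j,K_j)=(g,K)$ where $\rho\geq1/j$;
\item $(g_j,K_j)\to(g,K)$ with weight $\delta$;
\item $(g_j,K_j)=(b_{m_j},-b_{m_j})$ near $\partial M$, for some constants $m_j>0$; and
\item if $(g,K)$ is CMC, or umbilic, then so is each $(g_j,K_j)$.
\end{enumerate}
For every $n\geq3$ and every $\delta\in(n/2,n)$ the corresponding statement is false.
\end{theorem}

The decay hypothesis is necessary, because it follows from (2) and (3). The umbilic case is a statement about metrics of scalar curvature $-n(n-1)$, which is the setting of \cite{CD}. By letting $\gamma$ vary we obtain the whole closure in the physical topology.

\begin{corollary}\label{Closure}
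For a vacuum data set $(g,K)$ the following are equivalent.
\begin{enumerate}
\item It is a limit, with weight $0$, of vacuum data with Kottler ends.
\item It is a limit, with weight $0$, of smoothly conformally compact pairs.
\item The field $\bar g$ extends to a continuous metric on $\bar M$ with $|d\rho|_{\bar g}=1$ on $\partial M$, and $\bar\nabla\bar g=o(\rho^2)$ and $K+g=o(1)$.
\end{enumerate}
\end{corollary}

If we ask only for smoothness at $\partial M$, the weight can be raised to $n$.

\begin{theorem}\label{Smooth}
Let $0\leq\delta\leq n$. Let $(g_0,K_0)$ be a smoothly conformally compact pair that satisfies \eqref{Constraints} up to $O(\rho^{n+1})$, and let $(g,K)=(g_0,K_0)+o(\rho^\delta)$ be a vacuum data set. Then there are smoothly conformally compact vacuum data sets
$$(g_j,K_j)=(g_0,K_0)+O(\rho^n)$$
with properties \textup{(1)} and \textup{(2)} of Theorem \ref{Main}. They are shear-free if $(g_0,K_0)$ is. They are CMC, or umbilic, if both given pairs are.
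\end{theorem}

For the data of \cite{AS} this leads to a classification.

\begin{theorem}\label{Classify}
Let $n=3$ and $0\leq\delta\leq3$. Polyhomogeneous CMC data $(g,K)$ is a limit, with weight $\delta$, of smoothly conformally compact shear-free vacuum data in exactly the following cases:
\begin{enumerate}
\item $\delta<1$;
\item $1\leq\delta<2$ and $(g,K)$ is shear-free;
\item $2\leq\delta\leq3$, and $(g,K)$ is shear-free, has $\mathcal O=0$, and differs by $o(\rho^\delta)$ from a smoothly conformally compact pair.
\end{enumerate}
\end{theorem}

The last condition in (3) is automatic when $\delta=2$. In cases (2) and (3) our approximations have $\tau=-3+O(\rho^3)$ and need not be CMC. Since data that is not shear-free exists \cite{AC93}, the theorem of \cite{AS} holds with weight $\delta\geq0$ precisely when $\delta<1$.

The proof of Theorem \ref{Main} has two steps. The first, prepared in \S\ref{Boundary}, also proves Theorem \ref{Smooth}. We cut the data off near $\rho=\epsilon$ and correct the error within $\{\rho\leq8\epsilon\}$, using smooth fields of order $\rho^n$ to carry the obstructions out to $\partial M$. In the second step we pass to $b_m$ slowly, across $J$ dyadic layers. By \eqref{Dust} this creates a positive energy density of size $m\rho^n/J$, which dominates the other errors when $m$ is large. We replace it by the waves of \S\ref{Waves}. Their amplitude is $(m\rho^n/J)^{1/2}$, which tends to zero with weight $n/2$ as $J\to\infty$.

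\section{Technical preliminaries}

\subsection{Function spaces and the constraint map}
From now on $h=\rho^{-2}(d\rho^2+\gamma)$ near $\partial M$, and we put $N=n+\frac12$.

A \Defn{triple} $w=(g,\sigma,\tau)$ consists of a metric, a symmetric $2$-tensor, and a function. It represents the pair with $K=\sigma^\circ+\frac\tau ng$, where $\sigma^\circ$ is the $g$-trace-free part of $\sigma$. A given pair is represented by $(g,\Sigma,\tau)$. The constraints read $\Phi(w)=0$, where
\begin{equation*}
\Phi(w)=\left(R[g]-|\sigma^\circ|_g^2+\tfrac{n-1}n\tau^2,\ \Div_g\sigma^\circ-\tfrac{n-1}nd\tau\right).
\end{equation*}
We call $w$ \Defn{regular} if $w-(h,0,-n)\in\cA_1$. Regular triples represent smoothly conformally compact pairs, and by \eqref{Normal} every such pair arises this way for a suitable $h$.

A \Defn{perturbation} $u=(H,\Pi)$ consists of two symmetric $2$-tensors, and $w+u$ means $(g+H,\sigma+\Pi,\tau)$. Thus perturbations never change the mean curvature. A \Defn{source} $f=(f_0,f_1)$ consists of a function and a one-form.

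With $\alpha=\frac12$ and the weighted H\"older spaces $C^{k,\alpha}_\nu=\rho^\nu C^{k,\alpha}(M)$ of \cite{Lee}, set
\begin{equation*}
\cX^k_\nu=C^{k+2,\alpha}_\nu\times C^{k+1,\alpha}_\nu\times C^{k+1,\alpha}_\nu,\qquad
\cY^k_\nu=C^{k,\alpha}_\nu\times C^{k,\alpha}_\nu,\qquad k\geq1.
\end{equation*}
Triples and perturbations are measured in $\cX^k_\nu$, and sources in $\cY^k_\nu$. We write $\cY^k_\nu[A]$ for the sources supported in a closed set $A$. Since $\Phi$ is polynomial in $g^{-1}$, $w$, $\nabla w$, and $\nabla^2g$, we have
\begin{equation}\label{Multi}
\|D^l\Phi_w(u_1,\dots,u_l)\|_{\cY^k_{\nu_1+\dots+\nu_l}}\leq C\prod_i\|u_i\|_{\cX^k_{\nu_i}}
\end{equation}
for $w$ in bounded subsets of $\cX^k_0$ with uniformly positive metric. The estimate also holds locally.

\begin{remark}\label{Umbilic}
The second component of $\Phi(g,0,-n)$ vanishes for all $g$. The constructions of \S\S2--4 and \S\S\ref{StepOne}--\ref{StepTwo} remain valid, with the same proofs, if we keep only the first components of perturbations, sources, and the space $\cN$ defined below. In that form they preserve umbilicity.
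\end{remark}

\subsection{The half-space model}
Let $\mathbb H=\{x=(x',z):z>0\}\subset\mathbb R^n$, with metric $\breve g=z^{-2}|dx|^2$, and let $\breve w=(\breve g,0,-n)$. On $\mathbb H$ we use $z$ in place of $\rho$. Put
$$P=D\Phi_{\breve w},\qquad Q(u)=\tfrac12D^2\Phi_{\breve w}(u,u).$$
With $S=H-(\tr_{\breve g}H)\breve g$ we have
\begin{equation*}
P(H,\Pi)=\left(\Div_{\breve g}\Div_{\breve g}S-\tr_{\breve g}S,\ \Div_{\breve g}\Pi^\circ\right).
\end{equation*}

Let $\cN_0$ consist of the functions $V$ for which $\bar V=zV$ is affine in the coordinates $\tilde x=(x',|x|^2)$. These are the solutions of $\Hess_{\breve g}V=V\breve g$. For an arbitrary function $V$,
\begin{equation}\label{Hessian}
z\,(\Hess_{\breve g}V-V\breve g)=\tilde\partial^2\bar V=\partial^2\bar V-z^{-1}(\partial_z\bar V)\,|dx|^2,
\end{equation}
where $\tilde\partial^2$ and $\partial^2$ are the coordinate Hessians in $\tilde x$ and $x$. Indeed, the three operators have the same principal part and annihilate $\cN_0$, whose elements realize every $1$-jet at every point.

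Write $S=z^{n-3}T$ and $\Pi^\circ=z^{n-2}T'$. The adjoint of \eqref{Hessian}, and the conformal covariance of the divergence on trace-free tensors, give the Euclidean expression
\begin{equation}\label{Flat}
P(H,\Pi)=\left(z^{n+1}\big[\partial_i\partial_jT_{ij}+\partial_z(z^{-1}T_{ii})\big],\ z^n\partial_jT'_{ij}\right).
\end{equation}

Let $\cN$ be the product of $\cN_0$ with the space of Euclidean conformal Killing fields. The \Defn{charge} $q(f)\in\cN^*$ of a source is given by
\begin{equation*}
q(f)(V,X)=\int_{\mathbb H}\big(f_0V+f_1(X)\big)\,dV_{\breve g}.
\end{equation*}
Integration by parts shows that $q(Pu)=0$ if $u$ has compact support in $\mathbb H$. As $\bar V$ and $X$ are polynomials,
\begin{equation}\label{Growth}
|V|+|X|_{\breve g}\leq C/z\quad\text{on Euclidean bounded sets.}
\end{equation}

Solution operators of the following kind appear in \cite{MOT,Nutzi,CCN,IMOT}. We derive the version we need from Bogovski\u\i's operator.

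\begin{lemma}\label{Bog}
Let $\Omega$ be a Euclidean convex open set with compact closure in $\mathbb H$. There is a linear map $B_\Omega$, from sources supported in $\bar\Omega$ to perturbations supported in $\bar\Omega$, such that $PB_\Omega f=f$ whenever $q(f)=0$. It is block diagonal, with blocks that are pseudodifferential operators of orders $-2$ and $-1$. In particular it is bounded from $\cY^k_0$ to $\cX^k_0$ for all $k$.
\end{lemma}

\begin{proof}
By \cite[\S3]{CM} there are pseudodifferential operators $\cB_j$ of order $-1$ and type $(1,0)$ that preserve support in $\bar\Omega$ and satisfy $\partial_j\cB_jF=F$ when $\int F=0$. If $F$ is orthogonal to the affine functions, then $\int\cB_jF=-\int x^jF=0$. So the symmetrization of $\cB_i\cB_jF$ has double divergence $F$.

The divergence of a vector density is independent of coordinates, so the same construction is available in the coordinates $\tilde x$. By \eqref{Hessian}, the first equation of $Pu=f$ is
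$$\tilde\partial_i\tilde\partial_j(z^{-1}\varpi S^{ij})=z^{-1}\varpi f_0,\qquad\text{where }dV_{\breve g}=\varpi\,d\tilde x.$$
Its right side is orthogonal to the affine functions of $\tilde x$ when $q(f)=0$. This gives $S$, and hence $H$.

The second equation is $\partial_jT'_{ij}=F_i$, where $F=z^{-n}f_1$ is orthogonal to the conformal Killing fields. We use the classical Belinfante and Callan--Coleman--Jackiw corrections of a stress tensor. Put $A_{ij}=\cB_jF_i$. Orthogonality to rotations gives $\int A_{[ij]}=0$. With $C_{ijl}=\cB_lA_{[ij]}$, the symmetric tensor
\begin{equation*}
A'_{ij}=A_{(ij)}+\partial_l(C_{ilj}+C_{jli})
\end{equation*}
has divergence $F$. Pairing this identity with conformal Killing fields shows that $A'_{ii}$ is orthogonal to the affine functions. Hence $A'_{ii}=\partial_i\partial_jD_{ij}$ with $D$ symmetric, as above. The linearized Euclidean Einstein tensor $G$ of $D-\frac1{n-1}D_{ii}|dx|^2$ is divergence-free and has trace $(1-\frac n2)A'_{ii}$. Take $T'=A'+\frac2{n-2}G$.
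\end{proof}

Fix the box $U=\{|x'|<2,\ 1<z<8\}$. Fix also a linear map $\beta$ from $\cN^*$ to smooth sources supported in $U\cap2U$, with $q(\beta(c))=c$. It exists because no nonzero element of $\cN$ vanishes on an open set. The operator $Bf=B_U(f-\beta(q(f)))$ then satisfies
\begin{equation}\label{PB}
PBf=f-\beta(q(f))\quad\text{for all $f$ supported in }\bar U.
\end{equation}

\subsection{Cells}\label{Cells}
For $y\in\partial M$ and small $s>0$, choose a $\gamma$-orthonormal frame at $y$ and set
\begin{equation*}
\Psi_{y,s}(x',z)=(\exp_y(sx'),sz).
\end{equation*}
We use these charts on the closed \Defn{column} $\{|x'|\leq2,\ 0\leq z\leq8\}$. Let $w_0$ be regular. In the frame $z\partial_i$, the components of $\Psi_{y,s}^*w_0-\breve w$ are $O(s)$ on the column, with all Euclidean derivatives, uniformly in $y$. Therefore
\begin{equation}\label{Freeze}
D\Phi_{\Psi_{y,s}^*w_0}-P=\sum_Ia_I\,(z\partial)^I,\qquad a_I=O(s)\text{ in $C^\infty$ of the column.}
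\end{equation}

For each small dyadic $s$ choose a maximal $s$-separated set of points $y\in\partial M$. We call $i=(y,s)$ a \Defn{cell} and write $s_i=s$. For each $s$ take a partition of unity $\psi_{y,s}\geq0$ on $\partial M$, supported in the balls of radius $2s$ about these points, bounded below on the balls of radius $s$, and with $l$th derivatives $O(s^{-l})$. Take also a smooth $\phi\geq0$, supported in $(1,8)$ and positive on $[2,4]$, with $\sum_s\phi(\rho/s)=1$ when summed over all dyadic $s$.

A \Defn{slab} is a set $A=\{\epsilon'\leq\rho\leq8\epsilon\}$, where $\epsilon$ is dyadic and $\epsilon'<\epsilon$ is dyadic or zero. Its cells are those with $\epsilon'\leq s\leq\epsilon$. For these we put $\chi_i=\psi_i\,\phi(\rho/s)$, with two exceptions. When $s=\epsilon$ the second factor is $\sum_{s'\geq\epsilon}\phi(\rho/s')$, and when $s=\epsilon'$ it is $\sum_{s'\leq\epsilon'}\phi(\rho/s')$. If $f$ is supported in $A$, then $f=\sum\chi_if$, and $\chi_if$ is supported in $\Psi_i(\bar U)\subset A$.

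For small $\epsilon$, the overlap of the sets $\Psi_i(\bar U)$, the $C^{k,\alpha}$ norms of the $\chi_i$, and the constants comparing norms on $M$ with norms in the charts are bounded in terms of $n$ and $k$ alone.

\section{Analysis on $\bar M$}\label{Boundary}

\subsection{Formal solutions}
Let $w_0$ be regular and let $u\in\cA_j$ be a perturbation. Then $D\Phi_{w_0}u\in\cA_j$. Its leading coefficient at $y\in\partial M$ depends only on that of $u$, and can be computed from $P$ by letting $s\to0$ in \eqref{Freeze}. Inserting $T=z^{j-n+1}\bar T$ and $T'=z^{j-n}\bar T{}'$ in \eqref{Flat}, we find this \Defn{indicial map} to be
\begin{equation}\label{Indicial}
(\bar T,\bar T{}')\mapsto(j-n)\left((j-n+1)\bar T_{zz}+\bar T_{ii},\ \bar T{}'_{iz}\right).
\end{equation}
It is surjective for $j>n$. It vanishes for $j=n$, so $D\Phi_{w_0}$ takes perturbations in $\cA_n$ to $\cA_{n+1}$.

\begin{lemma}\label{Borel}
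Let $w(c)$ be regular triples with $\Phi(w(c))\in\cA_{n+1}$, depending smoothly on $c$ in a compact finite-dimensional ball. There is a smooth family of perturbations $Z(c)\in\cA_{n+1}$ such that $\Phi(w(c)+Z(c))$ lies in every $\cA_j$. Given $k$, we may take $Z$ supported arbitrarily near $\partial M$, with $Z$ and $\partial_cZ$ arbitrarily small in $\cX^k_N$.
\end{lemma}

\begin{proof}
By \eqref{Indicial}, an error in $\cA_j$ with $j>n$ can be reduced to $\cA_{j+1}$ by adding an element of $\cA_j$ that is smooth in $c$. Sum these corrections by Borel's lemma with parameters. Then multiply by a cutoff function of $\rho/t$ that equals $1$ near $\partial M$. The norms in question are $O(t^{1/2})$.
\end{proof}

\subsection{An approximate inverse}
Perturbations of order $z^n$ can absorb any charge.

\begin{lemma}\label{Exit}
Given $k$ and $\theta>0$, there is a linear map $E$, from $\cN^*$ to perturbations in $\cA_n$ supported in the column, such that $\|PE(c)-\beta(c)\|_{\cY^k_N}\leq\theta|c|$.
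\end{lemma}

\begin{proof}
In \eqref{Flat} take $T=z\varphi\,|dx'|^2$, and let $\varphi$ and $T'$ be smooth up to $z=0$ and supported in the column. The resulting $u$ lies in $\cA_n$, and $Pu\in\cA_{n+1}$. So $q(Pu)$ converges, and integration by parts gives
\begin{equation*}
q(Pu)(V,X)=-\int_{z=0}\left((n-1)\varphi\bar V+T'_{iz}X^i\right)dx'.
\end{equation*}
If this vanishes for all such $u$, then $\bar V$ and $X$ vanish on an open subset of $\{z=0\}$. Their polynomial form then gives $(V,X)=0$. Hence there is a linear choice $u=E_0(c)$ with $q(PE_0(c))=c$.

Let $r_t$ be the product of $PE_0(c)$ with a cutoff function of $z/t$ that equals $1$ for $z\leq t$. Then $\|r_t\|_{\cY^k_N}+|q(r_t)|\leq Ct^{1/2}|c|$. The smooth source $PE_0(c)-r_t-\beta(c-q(r_t))$ has charge zero. By Lemma \ref{Bog} it equals $Pu_t$, with $u_t$ smooth, linear in $c$, and supported in $\{|x'|\leq2,\ t\leq z\leq8\}$. Put $E(c)=E_0(c)-u_t$. Then $PE(c)-\beta(c)=r_t-\beta(q(r_t))$, and we take $t$ small.
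\end{proof}

Call a linear map $\cS$ \Defn{tame} on a slab $A$ if $\cS$ and the commutators $[\nabla_{\rho Y},\cS]$, for smooth vector fields $Y$ on $\bar M$, are bounded from $\cY^k_N[A]$ to $\cX^k_N$ for all $k\geq1$. There are two basic examples. One is any map that is bounded from $C^0_N$ to every $\cX^k_N$. The other is a sum over cells of the form $\sum\Psi_{i*}B\Psi_i^*(\chi_if)$. In the charts, $\nabla_{\rho Y}$ has uniformly smooth coefficients and scalar principal symbol, so its commutator with $B$ has the same orders as $B$.

On the slab $\{\rho\leq8\epsilon\}$, with $k$ fixed, we write $|\cdot|_\nu$ for $\epsilon^\nu$ times the norm of $\cX^k_\nu$ or $\cY^k_\nu$. There $|\cdot|_\nu\leq C|\cdot|_{\nu'}$ for $\nu\leq\nu'$.

\begin{proposition}\label{Inverse}
Fix $k$ and a regular triple $w_0$. Let $\epsilon$ be dyadic and sufficiently small, and let $A=\{\rho\leq8\epsilon\}$. There are a tame map $\cS$, a linear map $f\mapsto c(f)$ into a finite-dimensional normed space, and a linear map $c\mapsto e(c)\in\cA_n$, with the following properties.
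\begin{enumerate}
\item The perturbations $\cS f$ and $e(c)$ are supported in $A$, and $f\mapsto c(f)$ is bounded for the $C^0_N$ norm.
\item With $C$ depending only on $n$ and $k$,
\begin{gather*}
|\cS f|_N+|c(f)|\leq C|f|_N,\qquad|e(c)|_n\leq C|c|,\\
\big|D\Phi_{w_0}\big(\cS f+e(c(f))\big)-f\big|_N\leq\tfrac14|f|_N.
\end{gather*}
\item If $f=O(\rho^\nu)$ with $\nu\geq N$, then $\cS f=O(\rho^\nu)$ and $D\Phi_{w_0}\cS f-f=O(\rho^{\nu+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first move the source to the layer $\{\epsilon\leq\rho\leq8\epsilon\}$. Let $B_l$ be the conjugate of $B$ by the isometry $x\mapsto2^lx$, so that $B_l$ acts on $2^l\bar U$. For a cell $i=(y,s)$ with $s=2^{-L}\epsilon$, define
\begin{equation*}
f_{i,0}=\Psi_i^*(\chi_if),\qquad f_{i,l+1}=f_{i,l}-PB_lf_{i,l}\quad(0\leq l<L).
\end{equation*}
These sources all have the same charge. By \eqref{PB}, $f_{i,l+1}$ is supported in $2^lU\cap2^{l+1}U$, and its pullback by $x\mapsto2^lx$ is $\beta$ applied to the charge of the pullback of $f_{i,0}$. That pullback is supported in $2^{-l}\bar U$. So \eqref{Growth} gives
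\begin{equation*}
\|f_{i,l}\|_{\cY^{k'}_0}\leq C_{k'}2^l\sup|f_{i,0}|_{\breve g}\qquad\text{for all $k'$ and all }l\geq1.
\end{equation*}
Put
\begin{equation*}
\cS_1f=\sum_i\sum_{l<L}\Psi_{i*}B_lf_{i,l},\qquad f'=\sum_i\Psi_{i*}f_{i,L}.
\end{equation*}
The term with indices $(i,l)$ is supported in $\Psi_{y,2^ls}(\bar U)$. For each $l$, a unit ball at height $\rho$ meets $O(2^{l(n-1)})$ of these sets, and they have $s$ comparable to $2^{-l}\rho$. For $f$ of unit norm in $\cY^{k'}_\nu$, with $\nu\geq N$, the norms of both sums on that ball are therefore at most
\begin{equation}\label{Sum}
C\sum_{l\geq0}2^{l(n-1)}\,2^l\,(2^{-l}\rho)^\nu\leq C\rho^\nu.
\end{equation}
Apply \eqref{Freeze} in each chart $\Psi_{y,2^ls}$ and sum the telescoping series. This gives
\begin{equation*}
D\Phi_{w_0}\cS_1f=f-f'+Rf,\qquad\|Rf\|_{\cY^{k'}_{\nu+1}}\leq C_0\|f\|_{\cY^{k'}_\nu}.
\end{equation*}
Here $C_0$ may depend on $w_0$, $k'$, and $\nu$, but not on $\epsilon$. In particular $|Rf|_N\leq C_0\epsilon|f|_N$.

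The source $f'$ is supported in $\{\epsilon\leq\rho\leq8\epsilon\}$. For the finitely many cells with $s_i=\epsilon$, put $f'_i=\Psi_i^*(\psi_if')$ and $c_i(f)=q(f'_i)$. Let $|c|=\max|c_i|$, and set
\begin{equation*}
\cS f=\cS_1f+\sum_{s_i=\epsilon}\Psi_{i*}Bf'_i,\qquad e(c)=\sum_{s_i=\epsilon}\Psi_{i*}E(c_i).
\end{equation*}
Applying \eqref{Freeze} to $E(c_i)$ gives $z^n$ times components that are $O(\epsilon|c|)$ in $C^\infty$ of the column. These components vanish at $z=0$, because both operators take $\cA_n$ to $\cA_{n+1}$. So this error is $O(\epsilon|c|z^{n+1})$. With \eqref{PB} and Lemma \ref{Exit}, the left side of the last inequality in (2) is thus at most $(C\theta+C_0\epsilon)|f|_N$, where now $C_0$ also depends on $\theta$. Choose $\theta$ with $C\theta\leq\frac18$, and then $\epsilon$ small.

The other bounds in (1)--(3) follow from \eqref{Sum}. The terms of $\cS$ that involve $f_{i,l}$ with $l\geq1$ sum to a map bounded from $C^0_N$ to every $\cX^{k'}_N$. The remaining terms are conjugates of $B$, composed with cutoffs, with bounded overlap. Hence $\cS$ is tame.
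\end{proof}

\subsection{Regularity of fixed points}
We shall solve the constraints by contraction at one value of $k$. The next lemma gives smoothness.

\begin{lemma}\label{Regularity}
Let $\cS$ be tame on a slab $A$, and let $c$ be a linear map of finite rank on $\cY^k_N[A]$, bounded for the $C^0_N$ norm. Let $\mathcal D$ be a closed ball for some equivalent norm on $\cY^k_N[A]$, whose center is $O(\rho^N)$. Let $w(c)$ be a smooth family of regular triples, defined near the closure of $c(\mathcal D)$, with $\Phi(w(c))\in\cA_{n+1}$. Suppose that the triples $\hat w=w(c(f))+\cS f$ have uniformly positive metrics for $f\in\mathcal D$, and that
$$G(f)=f-\Phi(\hat w)$$
maps $\mathcal D$ to itself with $\|DG\|\leq\frac12$. Then the fixed point of $G$ lies in every $\cY^{k'}_N$.
\end{lemma}

\begin{proof}
Choose finitely many vector fields $Y_a$ spanning $T\bar M$, and let $\nabla^I$ be a product of $l\geq1$ operators $\nabla_{\rho Y_a}$. Write $\equiv$ for equality up to terms whose $\cY^k_N$ norm is bounded in terms of $\|f\|_{\cY^{k+l-1}_N}$. The sources $\Phi(w(c))$ are bounded in every $\cY^{k'}_N$, so the chain rule and tameness give
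\begin{equation*}
\nabla^I\Phi(\hat w)\equiv D\Phi_{\hat w}\nabla^I\cS f\equiv D\Phi_{\hat w}\cS\nabla^If.
\end{equation*}
Next, $D\Phi_{\hat w}\partial_cw=\partial_c\Phi(w)+(D\Phi_{\hat w}-D\Phi_w)\partial_cw$ is bounded in $\cY^k_N$ by \eqref{Multi}. Also $|c(\nabla^If)|\leq C\|f\|_{\cY^{k+l-1}_N}$, since $k\geq1$. Hence $\nabla^IG(f)\equiv DG_f(\nabla^If)$.

Let $f^{(j)}$ be the iterates of the center. They lie in every $\cY^{k'}_N$. If they are bounded in $\cY^{k+l-1}_N$, then $\|\nabla^If^{(j+1)}\|\leq\frac12\|\nabla^If^{(j)}\|+C$, so they are bounded in $\cY^{k+l}_N$. Induction on $l$ and the Arzel\`a--Ascoli theorem finish the proof.
\end{proof}

\section{The waves}\label{Waves}

\subsection{Construction of the waves}
Let $\varphi\neq0$ be smooth and compactly supported in the open unit ball of $\mathbb R^n$. Let $d$ be a large integer depending only on $n$, to be fixed in Lemma \ref{Adapt}. Put
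\begin{gather*}
\mathsf a=(\partial_2,-\partial_1,0,\dots,0),\qquad
\mathsf b=(\partial_1\partial_3,\ \partial_2\partial_3,\ -\partial_1^2-\partial_2^2,\ 0,\dots,0),\\
\Theta_{ij}=(\mathsf a_i\mathsf b_j+\mathsf a_j\mathsf b_i)\Delta^d\varphi.
\end{gather*}
The symbols of $\partial$, $\mathsf a$, and $\mathsf b$ are mutually orthogonal. So $\Theta$ is trace-free and divergence-free for the Euclidean metric. As $\Theta$ is nonzero and compactly supported, the form $\Gamma(\xi,\xi')=\int\langle\partial_\xi\Theta,\partial_{\xi'}\Theta\rangle\,dx$ is positive definite on $\mathbb R^n$.

For small $r$ and $(t,\xi)\in\mathbb R\times\mathbb R^n$, the \Defn{wave} centered at $p=(0,1)$ is the perturbation
\begin{equation*}
v_{p,r}(t,\xi)=r^{-n/2}z^{n-2}\left(t\,r\,\Theta\Big(\frac{x-p}r\Big),\ (\partial_\xi\Theta)\Big(\frac{x-p}r\Big)\right).
\end{equation*}
We move it to any other center $p=(p',z_p)$ by the isometry $x\mapsto(p',0)+z_px$. Both components are trace-free and divergence-free for $\breve g$, so $Pv_{p,r}=0$.

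\subsection{Charges of the waves}
Consider the Euclidean metric and compactly supported, trace-free, divergence-free $H$ and $\Pi$. The quadratic part of the scalar curvature is
$$H_{ij}\Delta H_{ij}+\tfrac34|\partial H|^2-\tfrac12\partial_lH_{ij}\partial_jH_{il},$$
with the familiar integral $-\frac14\int|\partial H|^2$. The quadratic part of the momentum constraint is $-\frac12\Pi_{il}\partial_jH_{il}$ plus a divergence. For the wave centered at $(0,1)$, $Q(v_{p,r})$ consists of these terms, the term $-|\Pi|^2$, and an error $O(r^{1-n})$. Hence, as $r\to0$,
\begin{multline}\label{Point}
q\big(Q(v_{p,r}(t,\xi))\big)(V,X)\\
\to-\left(\tfrac14t^2\tr\Gamma+\Gamma(\xi,\xi)\right)V(p)-\tfrac12t\,\Gamma\big(\xi,X(p)/z_p\big).
\end{multline}
The convergence is that of quadratic forms in $(t,\xi)$, and is uniform for $p\in\bar U$.

\begin{lemma}\label{Charges}
Given $\Lambda\geq1$, let $\mathcal K$ be the set of measurable functions $\mu$ on $U$ with $0\leq\mu\leq\Lambda$ and $\int\mu\,dV_{\breve g}\geq1/\Lambda$. There are points $p_1,\dots,p_L\in U$ and constants $\theta,r_0,C>0$ with the following property. Let $\mu\in\mathcal K$, $r<r_0$, and $|\hat p_l-p_l|<\theta$. Then there is a smooth map $c\mapsto(t_l,\xi_l)_{l\leq L}$ on $\{|c+q(\mu,0)|<\theta\}$, with $C^1$ norm at most $C$, such that
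\begin{equation*}
v=\sum_lv_{\hat p_l,r}(t_l,\xi_l)\quad\text{satisfies}\quad q(Q(v))=c.
\end{equation*}
The waves in this sum are supported in disjoint balls in $U$.
\end{lemma}

\begin{proof}
The charges of the elements of $\mathcal K$ form a compact subset of $\cN_0^*$, by weak-$*$ compactness. Each lies in the interior of the convex cone generated by evaluations at points of $U$. Otherwise there would be a nonzero $V\in\cN_0$ with $V\geq0$ on $U$ and $\int\mu V\leq0$, which is impossible because the zero set of $V$ has measure zero.

By compactness, all these charges lie in the interior of the cone generated by finitely many distinct points $p_l$. Each is then a combination of the evaluations at the $p_l$ with strictly positive coefficients. This remains true when we add points, so we may assume that no nonzero conformal Killing field vanishes at all the $p_l$.

Let $F$ be the sum of the right sides of \eqref{Point} over the $p_l$, viewed as a map from the parameters to $\cN^*$. It takes each value $-q(\mu,0)$ at a point where all $t_l>0$ and all $\xi_l=0$. There $F$ is a submersion: the $t$-derivatives span $\cN_0^*$, and the $\xi$-derivatives span the dual of the conformal Killing fields.

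For small $\theta$ and $r_0$ the balls are disjoint and contained in $U$. The map $(t_l,\xi_l)\mapsto q(Q(v))$ is then quadratic, with coefficients as close as we like to those of $F$. The implicit function theorem gives local right inverses, and compactness of the set of charges makes the constants uniform.
\end{proof}

\subsection{Estimates on the Kottler background}
Let $w_*=(b_0,0,-n)$. The waves will have amplitude about $\rho^{n/2}$, so they must solve the linearized equations more accurately than \eqref{Freeze} provides.

\begin{lemma}\label{Adapt}
Fix $r$, and let $v=v_{p,r}(t,\xi)$ be supported in a ball in $U$. For each cell $(y,s)$ there is a smooth $\tilde v$, linear in $(t,\xi)$ and supported in the same ball, with
\begin{equation*}
\tilde v-v=O(s),\qquad D\Phi_{\Psi_{y,s}^*w_*}\tilde v=O(s^n).
\end{equation*}
These bounds hold with all derivatives, uniformly in $y$, $p$, and bounded $(t,\xi)$.
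\end{lemma}

\begin{proof}
In the chart, $b_0=z^{-2}\bar b$, where
$$\bar b=(1+\kappa s^2z^2)^{-1}dz^2+\gamma_{AB}(sx')\,dx^Adx^B.$$
We seek $\tilde v=(z^{n-3}T^\circ,z^{n-2}T'^\circ)$, with trace-free parts taken for $\bar b$. The formulas for conformal change show that the linearized constraints of $\tilde v$ are $(z^{n+1}L_sT,\ z^nL'_sT')$, where
\begin{align*}
L_sT&=\Div_{\bar b}\Div_{\bar b}T^\circ-\big\langle\Ric[\bar b]+(n-1)z^{-1}\Hess_{\bar b}z,\ T^\circ\big\rangle_{\bar b},\\
L'_sT'&=\Div_{\bar b}T'^\circ.
\end{align*}
Here $z^{-1}\Hess_{\bar b}z=\kappa s^2(1+\kappa s^2z^2)^{-1}dz^2$. So the Taylor coefficients in $s$ of both operators are differential operators whose coefficients are polynomials in $x$, bounded uniformly in $y$.

Let $\mathcal V_j$ consist of the tensors whose components have the form $\Delta^j\psi$, with $\psi$ smooth and supported in the given ball. Differentiation preserves $\mathcal V_j$. Multiplication by a coordinate takes it to $\mathcal V_{j-1}$, because $x^i\Delta^j\psi=\Delta^j(x^i\psi)-2j\Delta^{j-1}\partial_i\psi$. Both $L_0$ and $L'_0$ have right inverses from $\mathcal V_j$ to $\mathcal V_{j-2}$, since
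\begin{equation*}
L_0(\partial^2\psi)=\tfrac{n-1}n\Delta^2\psi,\qquad L'_0(\partial_iX_j+\partial_jX_i)=\Delta^2Y
\end{equation*}
for $X=\Delta Y-\frac{n-2}{2n-2}\partial\Div Y$.

The tensors $T$ and $T'$ that represent $v$ at $s=0$ lie in $\mathcal V_{d-1}$, and are annihilated by $L_0$ and $L'_0$. We remove the errors of order $s,\dots,s^{n-1}$ one at a time. Each step lowers the index $j$ by an amount bounded in terms of $n$, so a sufficiently large $d$ permits all the steps.
\end{proof}

\section{Construction of the approximating data}

\subsection{Smoothing at the conformal boundary}\label{StepOne}

\begin{proposition}\label{First}
There are $\eta_*,C>0$, depending only on $n$ and $k$, with the following property. Let $w_0$ be regular with $\Phi(w_0)\in\cA_{n+1}$, and let $\epsilon$ be dyadic and sufficiently small, depending on $w_0$ and $k$. Let $w$ be a triple, smooth on $M$, with $\Phi(w)=0$ and
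\begin{equation*}
\eta:=\epsilon^N+\|w-w_0\|_{\cX^k_0(\{\epsilon\leq\rho\leq8\epsilon\})}\leq\eta_*.
\end{equation*}
Then there is a solution of $\Phi(w')=0$ with $w'=w$ for $\rho\geq8\epsilon$, with $w'-w_0\in\cA_n$, and with $|w'-w_0|_n\leq C\eta$ on $\{\rho\leq8\epsilon\}$. Its mean curvature lies pointwise between those of $w$ and $w_0$.
\end{proposition}

\begin{proof}
Let $w^\epsilon=w_0+\chi(\rho/\epsilon)(w-w_0)$, where $0\leq\chi\leq1$ is smooth, vanishes on $[0,2]$, and equals $1$ on $[4,\infty)$. Then $\Phi(w^\epsilon)$ is supported in $A=\{\rho\leq8\epsilon\}$. On $A$ we have $|\Phi(w_0)|_N=O(\epsilon^{n+1})$, which is at most $\eta$ for small $\epsilon$. Hence $|\Phi(w^\epsilon)|_N\leq C_1\eta$, with $C_1=C_1(n,k)$.

Take $\cS$, $c$, and $e$ from Proposition \ref{Inverse}, and let $\mathcal D=\{|f|_N\leq2C_1\eta\}\subset\cY^k_N[A]$. By \eqref{Indicial}, $\Phi(w_0+e(c))\in\cA_{n+1}$. Apply Lemma \ref{Borel} to this family, on a ball of radius $C\eta$ containing a neighborhood of the closure of $c(\mathcal D)$. We obtain $Z(c)$, supported in $A$, with $|Z|_N+|\partial_cZ|_N\leq\eta$. Put
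\begin{equation*}
W(f)=\cS f+e(c(f))+Z(c(f)),\qquad G(f)=f-\Phi(w^\epsilon+W(f)).
\end{equation*}

For $f\in\mathcal D$ we have $|w^\epsilon+W(f)-w_0|_n\leq C\eta$ on $A$, and $|DW_f\dot f|_n\leq C|\dot f|_N$. Since $2n\geq N$, it follows from \eqref{Multi} that
\begin{equation*}
\big|(D\Phi_{w^\epsilon+W(f)}-D\Phi_{w_0})DW_f\dot f\big|_N\leq C\eta|\dot f|_N.
\end{equation*}
Proposition \ref{Inverse}(2) now gives $\|DG\|\leq\frac14+C\eta\leq\frac12$, if $\eta_*$ is small. As $|G(0)|_N\leq C_1\eta$, the map $G$ is a contraction of $\mathcal D$. Its fixed point $f$ gives a solution $w'=w^\epsilon+W(f)$, and $f=O(\rho^N)$ by Lemma \ref{Regularity}.

It remains to prove smoothness on $\bar M$. Near $\partial M$ we have $w'=w_1+\cS f$, where $w_1-w_0=e(c(f))+Z(c(f))\in\cA_n$ and $\Phi(w_1)$ lies in every $\cA_j$. Suppose that $f=O(\rho^\nu)$ with $\nu\geq N$. Proposition \ref{Inverse}(3) and \eqref{Multi} give
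\begin{equation*}
0=\Phi(w_1)+D\Phi_{w_0}\cS f+O(\rho^{n+\nu})=f+O(\rho^{\nu+1}).
\end{equation*}
By induction $f$ and $\cS f$ are $O(\rho^\nu)$ for all $\nu$. Thus $w'-w_0\in\cA_n$.
\end{proof}

\subsection{Attaching a Kottler end}\label{StepTwo}

\begin{proposition}\label{Second}
Let $\Phi(w)=0$, with $w-w_*\in\cA_n$ near $\partial M$, and fix $k$. For every sufficiently large $m$, and then every sufficiently large integer $J$, there is a smooth solution of $\Phi(w')=0$ that equals $w$ for $\rho\geq2^{3-J}$ and equals $(b_m,0,-n)$ for $\rho\leq2^{-2J}$. It satisfies
$$\|w'-w\|_{\cX^k_{n/2}}\leq CJ^{-1/2},$$
with $C$ independent of $J$, and it is CMC if $w$ is.
\end{proposition}

\begin{proof}
We work on the slab $A=\{2^{-2J}\leq\rho\leq8\cdot2^{-J}\}$. All constants are independent of $J$.

\emph{The interpolation.} Let $\zeta$ be a smooth nondecreasing function of $-\log_2\rho$ that equals $0$ on $(-\infty,J-3]$ and $1$ on $[2J,\infty)$. Choose it with each derivative $O(1/J)$, and with $\zeta'\geq1/(2J)$ on $[J-2,2J-1]$. Put
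\begin{equation*}
w^J=(b_{m\zeta},0,-n)+(1-\zeta)(w-w_*)
\end{equation*}
in the collar, and $w^J=w$ elsewhere. Then $\Phi(w^J)$ is supported in $A$. By \eqref{Dust},
\begin{equation*}
\Phi(b_{m\zeta},0,-n)=(\mu,0),\qquad\mu=\tfrac{2(n-1)}{\log2}\,m\,\zeta'\rho^n.
\end{equation*}
Since $w$ and $w_*$ are both vacuum, $D\Phi_{w_*}(w-w_*)=O(\rho^{2n})$. Every term in the commutator of $D\Phi_{w_*}$ with $\zeta$ contains a derivative of $\zeta$. So
\begin{equation}\label{Error}
\|\Phi(w^J)-(\mu,0)\|_{\cY^k_n}\leq C_1/J+C2^{-nJ},
\end{equation}
where $C_1$ does not depend on $m$.

\emph{Placing the waves.} Put $\lambda=m/J$, $a=(\lambda\rho^n)^{1/2}$, and $a_i=(\lambda s_i^n)^{1/2}$. For the cells of $A$, the functions $\mu_i=a_i^{-2}\Psi_i^*(\chi_i\mu)$ are nonnegative, bounded, and bounded below on $\{|x'|\leq1,\ 2\leq z\leq4\}$. So they lie in the set $\mathcal K$ of Lemma \ref{Charges}, for some $\Lambda$ independent of $m$ and $J$.

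Choose the centers $\hat p_l$ for all the cells, one center at a time. Each set $\Psi_i(\bar U)$ meets boundedly many others, and the transition maps are uniformly bi-Lipschitz. Hence the positions at which a new ball would meet an earlier one have volume $O(r^n)$. Fix $r<r_0$ so small that these positions cannot fill a ball of radius $\theta$. We can then arrange that all the waves have pairwise disjoint supports in $M$.

\emph{The correction.} Let
$$\mathcal D=\{f\in\cY^k_n[A]:\|f+(\mu,0)\|_{\cY^k_n}\leq\theta'\lambda\},$$
and put $f^i=a_i^{-2}\Psi_i^*(\chi_if)$. For a small $\theta'>0$ independent of $m$, we have $|q(f^i)+q(\mu_i,0)|\leq\theta/2$ on $\mathcal D$. Fix $m>4C_1/\theta'$. Lemma \ref{Charges} gives sums of waves $v_i$ with $q(Q(v_i))=q(f^i)$. By \eqref{PB}, the perturbation $u_i=B(f^i-Q(v_i))$ satisfies
\begin{equation}\label{Cancel}
Pu_i+Q(v_i)=f^i.
\end{equation}
Let $\tilde v_i$ be obtained from $v_i$ by Lemma \ref{Adapt}, and set
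\begin{equation*}
W(f)=\sum_i\Psi_{i*}\left(a_i\tilde v_i+a_i^2u_i\right).
\end{equation*}
This is supported in $A$. In the next display, $O$ refers to the norms of $\cX^k_0$ and $\cY^k_0$ on unit balls. We have $W=O(a)$ and $w^J-w_*=O(\rho^n)$. Lemma \ref{Adapt}, the estimates of \S\ref{Cells}, and the disjointness of the waves give
\begin{align*}
D\Phi_{w^J}W&=\sum a_i^2\Psi_{i*}Pu_i+O(a\rho^n+a^2\rho),\\
\tfrac12D^2\Phi_{w^J}(W,W)&=\sum a_i^2\Psi_{i*}Q(v_i)+O(a^2\rho+a^3).
\end{align*}
The Taylor remainder is $O(a^3)$. By \eqref{Cancel}, we obtain
$$\Phi(w^J+W(f))=\Phi(w^J)+f+\mathcal E(f),$$
where $\|\mathcal E(f)\|_{\cY^k_n}\leq C\lambda\,\omega_J$ and
\begin{equation*}
\omega_J=\sup_A\left(\lambda^{-1/2}\rho^{n/2}+\rho+a\right)\to0\quad\text{as }J\to\infty.
\end{equation*}
The derivatives of $f^i$, $v_i$, $\tilde v_i$, and $u_i$ with respect to $f\in\cY^k_n$ are $O(1/\lambda)$, and \eqref{Cancel} holds identically in $f$. Differentiating the same expansion therefore gives $\|D\mathcal E\|\leq C\omega_J$.

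By \eqref{Error} and the choice of $m$, the map
$$G(f)=f-\Phi(w^J+W(f))=-\Phi(w^J)-\mathcal E(f)$$
takes $\mathcal D$ to itself for large $J$, with $\|DG\|\leq\frac12$. Its fixed point gives a solution $w'=w^J+W(f)$. Now $W(f)$ is the sum of the tame term $\sum\Psi_{i*}B\Psi_i^*(\chi_if)$ and a smooth, compactly supported perturbation depending smoothly on the finitely many charges $q(f^i)$. All weights are equivalent on the compact set $A$, so Lemma \ref{Regularity} shows that $w'$ is smooth.

Finally, $\|W\|_{\cX^k_{n/2}}\leq C\lambda^{1/2}$ and $\|w^J-w\|_{\cX^k_{n/2}}\leq C2^{-nJ/2}$.
\end{proof}

\subsection{The proofs of Theorems \ref{Main} and \ref{Smooth}}

\begin{proof}[Proof of Theorem \ref{Smooth}]
Represent the two pairs by triples $w$ and $w_0$, with $w_0$ regular. For fixed $k$, the number $\eta$ of Proposition \ref{First} is $o(\epsilon^\delta)$. Since $\delta\leq n$,
\begin{equation}\label{Distance}
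\|w'-w\|_{\cX^k_\delta}\leq C\eta\epsilon^{-\delta}+C\|w-w_0\|_{\cX^k_\delta(\{\rho\leq8\epsilon\})},
\end{equation}
which tends to zero with $\epsilon$. For the $j$th approximation take $k=j$, and choose $\epsilon\leq1/(8j)$ so that the right side is below $1/j$. The remaining claims follow from Proposition \ref{First} and Remark \ref{Umbilic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply Theorem \ref{Smooth} with $(g_0,K_0)=(b_0,-b_0)$ near $\partial M$. Apply Proposition \ref{Second} to the $j$th approximation, with $k=j$ and $J$ large. Together with Remark \ref{Umbilic}, this gives (1)--(4) for $\delta\leq n/2$.

Now let $n/2<\delta<n$. The obstruction is a conserved momentum. Put $F(r)=r^2(1-r^{-n})(1-2r^{-n})$. Let $r(t)$ be the smooth, even, nonconstant solution of $\dot r^2=F(r)$ with minimum $2^{1/n}$. On the product of $\mathbb R$ with a flat torus of unit volume and dimension $n-1$, set
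\begin{equation*}
g=dt^2+r^2|dx'|^2,\qquad\Sigma=\sqrt{n(n-1)}\;r^{1-n}(dt\otimes dx^1+dx^1\otimes dt).
\end{equation*}
The tensor $\Sigma$ is trace-free and divergence-free, and
\begin{equation*}
R[g]=-(n-1)r^{1-n}\partial_r(r^{n-2}F)=-n(n-1)+|\Sigma|_g^2.
\end{equation*}
So $(g,\Sigma-g)$ is a vacuum data set. With $\rho=1/r$ on each end, it equals $(b_0,-b_0)+O(\rho^n)$. For $Y=\partial/\partial x^1$, the flux of $\Sigma(Y,\cdot)$ through each torus is $\sqrt{n(n-1)}$.

Suppose that vacuum data $(g_j,K_j)$, each umbilic near $\partial M$, converge to this data with weight $\delta$. The tensors $\pi_j=K_j-(\tau_j+n-1)g_j$ are divergence-free, vanish near $\partial M$, and tend to $\Sigma$. Uniformly for large $j$ we have $|\pi_j|\leq C\rho^\delta$ and, as $\mathcal L_Yb_0=0$, also $|\mathcal L_Yg_j|\leq C\rho^{\delta-1}$. By the divergence theorem, the flux of $\pi_j(Y,\cdot)$ through $\{\rho=\epsilon\}$ in one end has absolute value at most
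\begin{equation*}
\frac12\int_{\rho<\epsilon}|\pi_j|\,|\mathcal L_Yg_j|\,dV_{g_j}\leq C\int_0^\epsilon\rho^{2\delta-1-n}\,d\rho\leq C\epsilon^{2\delta-n}.
\end{equation*}
Letting $j\to\infty$ and then $\epsilon\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Closure}]
Clearly (1) implies (2). The conditions in (3) hold for smoothly conformally compact pairs, and they pass to limits with weight $0$; here and in the statement, limits are taken among metrics uniformly equivalent to $h$.

Assume (3) and fix $k$. Given a small $\eta_0>0$, choose a smooth metric $\bar g{}'$ on $\bar M$ that is uniformly $\eta_0$-close to $\bar g$ and has $|d\rho|_{\bar g{}'}=1$ on $\partial M$. Let $b_0$ be associated to $\rho^{-2}\bar g{}'$ as in \S\ref{Kottler}. For $l\geq1$, both $\rho^l|\bar\nabla{}^l\bar g|_{\bar h}$ and $\rho^l|\bar\nabla{}^l\bar g{}'|_{\bar h}$ tend to zero at $\partial M$. So on a sufficiently thin collar the H\"older norms of $b_0$ and $h$ are comparable, and $\|w-w_*\|_{\cX^k_0}\leq C\eta_0$, with constants independent of $\eta_0$.

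The constants of Proposition \ref{First} depend only on $n$ and $k$. So that proposition, \eqref{Distance}, and Proposition \ref{Second} give vacuum data with Kottler ends within $C\eta_0$ of $w$ in $\cX^k_0$. A diagonal sequence proves (1).
\end{proof}

\subsection{The proof of Theorem \ref{Classify}}\label{Three}
Let $n=3$. Let $w$ represent the given data, and let $w_0$ represent the pair $(g_0,K_0)$ of \S\ref{Phg}. We may assume that $\tau_0=-3$ and that $g_0$ has the form \eqref{Normal}. Then $\Phi(w_0)\in\cA_3$. Since $w=w_*+O(\rho)$, Theorem \ref{Main} settles the case $\delta<1$.

By \eqref{Indicial}, adding a perturbation in $\cA_3$ to $w_0$ does not change $\mathcal O$. Neither does adding an element of $\cA_3$ to $\tau_0$, because its tangential differential lies in $\cA_4$. So $\mathcal O$ is well defined.

\emph{Necessity.} Suppose that smoothly conformally compact shear-free vacuum data $w_j$ converge to $w$ with weight $\delta$. If $\delta\geq1$, then $w$ is shear-free.

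Let $\delta\geq2$. For large $j$ we have $w_j-w_0\in\cA_2$, and the leading coefficients $u_j$ of these differences tend to zero uniformly on $\partial M$. Moreover
$$0=\Phi(w_0)+D\Phi_{w_0}(w_j-w_0)+O(\rho^4).$$
Consider the tangential momentum component at order three. Terms of $w_j-w_0$ in $\cA_3$ do not contribute to it. So $\mathcal O=Lu_j$ for a fixed linear differential operator $L$ on $\partial M$. Passing to the limit in the sense of distributions gives $\mathcal O=0$.

For large $j$ and $l$, the components of $\rho^{-\delta}(w_j-w_l)$ in a frame $\rho\partial_i$ are continuous on $\bar M$. They vanish on $\partial M$ unless $\delta$ is an integer. The same holds for the uniform limit $\rho^{-\delta}(w-w_l)$, whose boundary values are smooth by polyhomogeneity. So $w$ differs by $o(\rho^\delta)$ from a regular triple.

\emph{Sufficiency.} Suppose that $w$ is shear-free. In case (3), choose $w_0$ with $w-w_0=o(\rho^\delta)$. By Theorem \ref{Smooth} it suffices to achieve $\Phi(w_0)\in\cA_4$ by a smooth change that is $o(\rho^\delta)$. If $\delta=3$, then $\Phi(w_0)=o(\rho^3)$ and no change is needed. So assume $\delta<3$.

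Write $g_0=dt^2+\mathsf g$ with $t=-\log\rho$, and denote $\partial_t=-\rho\partial_\rho$ by a prime. Decompose the shape operator of the level sets as $\frac12\mathsf g^{-1}\mathsf g'=\frac12\vartheta I+\hat\chi$. Let $\ell$, $\omega$, and $\frac12pI+\hat k$ be the normal, mixed, and tangential parts of $-K_0$. Here $\omega$ is a one-form, and $\hat\chi$ and $\hat k$ are trace-free endomorphisms. With norms and divergences taken for $\mathsf g$, the constraints of $(g_0,-K_0)$ are
\begin{align*}
\mathcal H&=R[\mathsf g]-2\vartheta'-\tfrac32\vartheta^2-|\hat\chi|^2+2\ell p+\tfrac12p^2-2|\omega|^2-|\hat k|^2,\\
\mathcal M_\perp&=-p'+\vartheta(\ell-\tfrac12p)+\Div\omega-\langle\hat\chi,\hat k\rangle,\\
\mathcal M_\top&=\omega'+\vartheta\omega+\Div\hat k-d(\ell+\tfrac12p).
\end{align*}

We regard these as $\rho$-dependent fields on $\partial M$, and use numerical subscripts for Taylor coefficients in $\rho$. The condition $\Phi(w_0)\in\cA_3$ says that $\mathcal H$ and $\mathcal M_\perp$ vanish through order two, and $\mathcal M_\top$ through order one. We must gain one order in each.

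The coefficients $\mathcal M_{\top,0}$, $\mathcal M_{\perp,1}$, and $\mathcal H_1$, together with $\ell+p=3$, give $\omega_0=0$ and $\ell_1=p_1=\vartheta_1=0$. Put $A=\hat\chi_1$, so that $\partial_\rho\gamma_\rho=-2\gamma A$ at $\rho=0$. The shear-free condition gives $\hat k_1=A$. Then $\mathcal M_{\top,1}=0$ and $\mathcal M_{\perp,2}=0$ become
\begin{equation*}
\omega_1=-\Div_\gamma A,\qquad\ell_2+\tfrac12p_2=\tfrac12|A|^2.
\end{equation*}
At $\rho=0$, the standard variation formulas give
$$\partial_\rho(\Div_{\gamma_\rho}A)=\tfrac12d|A|^2,\qquad\partial_\rho R[\gamma_\rho]=-2\Div_\gamma\Div_\gamma A.$$
From the first of these,
\begin{equation}\label{Obstruction}
-\mathcal O=\mathcal M_{\top,2}=\Div_\gamma\hat k_2.
\end{equation}

Next, with $D=\vartheta^2-p^2$,
\begin{multline*}
\tfrac12\vartheta\mathcal H-p\mathcal M_\perp=\tfrac12\vartheta R[\mathsf g]-p\Div\omega-\tfrac12D'-\tfrac34\vartheta D\\
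-\tfrac12\vartheta|\hat\chi-\hat k|^2+(p-\vartheta)\langle\hat\chi,\hat k\rangle-\vartheta|\omega|^2.
\end{multline*}
The second line vanishes through order three. At order three the two terms in $D$ cancel, and the first two terms contribute $-2\Div_\gamma\Div_\gamma A-2\Div_\gamma\omega_1=0$. Hence $\mathcal H_3=2\mathcal M_{\perp,3}$. Adding $-\frac14\mathcal H_3\rho^3$ to $\ell$ therefore removes both $\mathcal H_3$ and $\mathcal M_{\perp,3}$, and leaves $\mathcal M_{\top,2}$ unchanged.

If $\mathcal O=0$, this change of order $\rho^3$ gives $\Phi(w_0)\in\cA_4$, which settles case (3).

In case (2) we first make $\mathcal O$ vanish. The endomorphism $\hat k_2$ is trace-free. It is self-adjoint for $\gamma$, because the $\rho^2$ coefficient of the symmetric tensor $\gamma_\rho\hat k$ is $\gamma(\hat k_2-2A^2)$. Extend it smoothly to be trace-free and self-adjoint for $\gamma_\rho$, and subtract $\rho^2$ times this extension from $\hat k$. This changes $w_0$ by $O(\rho^2)=o(\rho^\delta)$. It preserves the shear-free condition and the property $\Phi(w_0)\in\cA_3$, and it makes \eqref{Obstruction} zero. The correction of $\ell$ above then applies, and Theorem \ref{Smooth} completes the proof.\qed

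\end{document}
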